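\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\s}{\sigma}
\newcommand{\tW}{\tilde W}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\BA}{\mathbb A}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BJ}{\mathbb J}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\up}{{\underline p}}
\newcommand{\pend}{\operatorname{end}}
\newcommand{\lI}{\ell_{\mathrm I}}
\newcommand{\lII}{\ell_{\mathrm{II}}}
\newcommand{\pos}[1]{\xrightarrow{\,#1\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

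\title[Adjacent flags and Deligne-Lusztig reduction]{Adjacent Flags and the Triviality of Deligne-Lusztig Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deligne-Lusztig reduction cuts an affine Deligne-Lusztig variety into iterated fibrations whose fibres are affine lines and punctured affine lines. Nie, Schremmer and Yu proved that the variety is a direct product, up to universal homeomorphism, if only one reduction path contributes and the variety at its end lifts to the loop group.

We give a shorter proof, in equal and in mixed characteristic. The separate constructions for the different reduction steps are replaced by one lemma on pairs of adjacent flags, in which the Frobenius does not appear. The same argument describes the piece attached to an arbitrary reduction path.
\end{abstract}

\maketitle

\section{Introduction}

The varieties of Deligne and Lusztig \cite{DL} classify the flags of a reductive group over a finite field by their position relative to their Frobenius image. One of the first tools for studying them, found in the proof of \cite[Theorem~1.6]{DL}, compares the varieties of two Weyl group elements that are conjugate by a simple reflection.

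Motivated by the special fibres of Shimura varieties, Rapoport \cite{Ra} considered the corresponding varieties for a reductive group $G$ over a non-archimedean local field $F$. Let $L$ be the completed maximal unramified extension of $F$, with Frobenius $\s$, and let $\CI\subseteq G(L)$ be a $\s$-stable Iwahori subgroup. For $b\in G(L)$ and $w$ in the Iwahori-Weyl group $\tW$, the affine Deligne-Lusztig variety is
\[
X_w(b)=\{g\CI\in G(L)/\CI\mid g^{-1}b\s(g)\in\CI\dot w\CI\}.
\]

G\"ortz and He \cite{GH} adapted the method of Deligne and Lusztig to this setting. Combined with the work of He and Nie \cite{HN} on minimal length elements, it divides $X_w(b)$ into pieces indexed by the paths $\up$ of a \emph{reduction tree} \cite{HNY}. The piece of $\up$ is an iterated fibration over $X_{\pend(\up)}(b)$, with $\lI(\up)$ fibres $\BG_m$ and $\lII(\up)$ fibres $\BA^1$.

It is natural to ask whether this fibration is trivial. Schremmer, Shimada and Yu \cite[Theorem~5.20]{SSY} showed that it is for $w$ of positive Coxeter type, $b$ basic and $G$ split over $\BF_q(\!(t)\!)$. They used \emph{lifts}, that is, sections of $G(L)\to G(L)/\CI$ over a subvariety. Nie, Schremmer and Yu then obtained the following general criterion, for $G$ connected reductive over $\CO_F$. The purpose of this article is to simplify its proof.

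\begin{theorem}[{\cite[Theorems 1.1 and 4.1]{NSY}}]\label{thm:intro}
Let $\CT$ be a reduction tree of $w\in\tW$, and let $b\in G(L)$ with $X_w(b)\neq\emptyset$. Suppose that
\begin{enumerate}
\item exactly one reduction path $\up$ of $\CT$ ends in the $\s$-conjugacy class $[b]$, and
\item the variety $X_{\pend(\up)}(b)$ admits a lift.
\end{enumerate}
Then there is a universal homeomorphism
\[
X_w(b)\longrightarrow X_{\pend(\up)}(b)\times\BG_m^{\lI(\up)}\times\BA^{\lII(\up)}.
\]
\end{theorem}

The proof in \cite[Section~3]{NSY}, which is the only one we know of, starts from the reduction of G\"ortz and He and carries the lift up the path by four constructions. There is one for cyclic shifts with a left descent, one for cyclic shifts with a right descent, one for steps of type~I and one for steps of type~II. The second uses a product of affine root subgroups over an inversion set. The third uses an auxiliary variety and a function defined by a double coset condition on a $\s$-conjugate of $b$.

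Our observation is that, once Frobenius is inverted, each of these steps concerns two points $y,y'$ on one projective line in the affine flag variety. A cyclic shift passes from one point to the other. A step of type~I or~II adds a point $x\notin\{y,y'\}$ of the line, and the type only records whether $y=y'$. A lift of either point can be normalized so that it makes the \emph{pair} $(y,y')$ constant. Then the other point lifts as well, and $x$ ranges over a constant variety. This is Lemma~\ref{lem:pair}. It mentions neither $w$ nor $b$ nor $\s$, and it replaces all four constructions.

The strategy of carrying a lift along a reduction path is due to \cite{SSY,NSY}, and lifts of the shape \eqref{eq:x} already occur in \cite{NSY}. The chains of flags in Lemma~\ref{lem:DL} are those of Deligne and Lusztig. Our contribution is to apply the lift to the pair $(y,y')$, symmetrically in its two members. We use no result of \cite{SSY,NSY}, and we prove the form of the reduction method that we need. Apart from standard facts on Coxeter groups and Schubert cells, the only input is a theorem of He, which serves to discard the paths ending outside $[b]$, as it does in the original proof.

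Section~\ref{sec:2} fixes the notation, and Section~\ref{sec:3} contains the two lemmas. In Section~\ref{sec:4} we prove a product decomposition for an arbitrary path and deduce Theorem~\ref{thm:intro}. Section~\ref{sec:5} recalls the application to elements of geometric Coxeter type.

\section{Preliminary}\label{sec:2}

\subsection{}\label{sec:2.1}
Let $F$ be a non-archimedean local field of any characteristic, with uniformizer $\varepsilon$ and residue field $\BF_q$. Put $k=\overline{\BF}_q$, and let $L$ and $\s$ be as above. Let $G$ be a connected reductive group over $\CO_F$, with a maximal torus $T$ contained in a Borel subgroup, both defined over $\CO_F$. The preimage in $G(\CO_L)$ of the $k$-points of this Borel subgroup is our Iwahori subgroup $\CI$. The group $\tW=N_G(T)(L)/T(\CO_L)$ has a length function $\ell$ and a set of simple (affine) reflections, both preserved by $\s$. We write $\dot v$ for a representative of $v\in\tW$, with $\dot 1=1$.

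Let $LG$ be the loop group and $\Fl=LG/\CI$ the affine flag variety over $k$; see \cite{Zhu,BS} for mixed characteristic. \emph{Unless stated otherwise, every scheme and ind-scheme, including $\BA^1$ and $\BG_m$, is replaced by its perfection.} We return to ordinary schemes in \S\ref{sec:4.2}. The subschemes of powers of $\Fl$ that we consider are locally closed, reduced and locally perfectly of finite type. So we may check on $k$-points that two morphisms between them agree, or that a morphism lands in a given subscheme.

For $v\in\tW$, the notation $g\CI\pos{v}h\CI$ means $g^{-1}h\in\CI\dot v\CI$. This relation is invariant under $G(L)$. It is equality for $v=1$, and it is symmetric if $v$ is a simple reflection. We use three standard facts (cf.\ \cite[\S2.4]{GH} and \cite[\S1.4]{Zhu}). Here $s$ is a simple reflection.
\begin{enumerate}[(a)]
\item If $\ell(vv')=\ell(v)+\ell(v')$, then forgetting the middle term is an isomorphism
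\[
\{x\pos{v}y\pos{v'}x'\}\longrightarrow\{x\pos{vv'}x'\}.
\]
\item If $x\pos{s}y\pos{s}x'$, then $x=x'$ or $x\pos{s}x'$.
\item There is a morphism $u_s\colon\BA^1\to\CI$ with $u_s(0)=1$ such that $t\mapsto u_s(t)\dot s\CI$ is an isomorphism $\BA^1\to\CI\dot s\CI/\CI$. We denote its inverse by $c_s$.
\end{enumerate}
In (c) one can take $u_s(t)=u_\alpha([t]\varepsilon^n)$. Here $(n,\alpha)$ is the simple affine root of $s$, the map $u_\alpha$ parametrizes the root subgroup of $\alpha$, and $[t]$ is the Teichm\"uller representative. None of these choices needs to be compatible with $\s$.

\subsection{}\label{sec:2.2}
Fix $b\in G(L)$, with $\s$-conjugacy class $[b]$. Since $\Fl$ is perfect and defined over $\BF_q$, the map
\[
\phi\colon\Fl\longrightarrow\Fl,\qquad g\CI\longmapsto b\s(g)\CI
\]
is an automorphism over $k$. We have $x\pos{v}y$ if and only if $\phi x\pos{\s(v)}\phi y$, and
\[
X_v(b)=\{x\in\Fl\mid x\pos{v}\phi x\}.
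\]
The action of $\BJ_b(F)=\{g\in G(L)\mid b\s(g)=gb\}$ on $\Fl$ commutes with $\phi$.

An element of $\tW$ is said to have \emph{minimal length} if no $\s$-conjugate of it in $\tW$ is shorter.

\begin{theorem}[{\cite[Theorem~3.5]{He14}; see also \cite{He16}}]\label{thm:He}
If $e\in\tW$ has minimal length, then $\CI\dot e\CI\subseteq[\dot e]$. Hence $X_e(b)=\emptyset$ unless $\dot e\in[b]$.
\end{theorem}

\subsection{}\label{sec:2.3}
Let $z\in\tW$ and let $s$ be a simple reflection. We call the pair $(z,s)$ \emph{reduced} if $\ell(sz\s(s))=\ell(z)+2$. In this case $sz$ and $z\s(s)$ both have length $\ell(z)+1$.

A \emph{cyclic shift} replaces $v\in\tW$ by an element $sv\s(s)\neq v$ of the same length. By the exchange condition, $sv$ and $v\s(s)$ then have different lengths \cite[Lemma~1.6.4]{DL}. If $z$ is the shorter one, the longer one is $sz\s(s)$. Thus $(z,s)$ is reduced and
\begin{equation}\label{eq:shift}
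\{v,\ sv\s(s)\}=\{sz,\ z\s(s)\}.
\end{equation}

A \emph{reduction tree} of $w$ is a finite rooted tree whose vertices are labelled by elements of $\tW$, as follows. The root is $w$, and the leaves have minimal length. At each vertex $v$ that is not a leaf, we are given a possibly empty sequence of cyclic shifts from $v$ to an element $sz\s(s)$ with $(z,s)$ reduced. Two edges leave $v$: one of \emph{type~I} to $sz$, and one of \emph{type~II} to $z$. Some authors let the edge of type~I end at $z\s(s)$, and we allow either choice. Reduction trees exist by \cite[Theorem~A]{HN}.

A \emph{reduction path} $\up$ runs from the root to a leaf $\pend(\up)$. It has $\lI(\up)$ edges of type~I and $\lII(\up)$ edges of type~II. We say that it \emph{ends in $[b]$} if $\dot e\in[b]$ for $e=\pend(\up)$.

\section{Lifting Pairs of Flags}\label{sec:3}

\subsection{Making a pair constant}

\begin{definition}
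A \emph{lift} of a morphism $y\colon S\to\Fl$ is a morphism $g\colon S\to LG$ with $y=g\CI$. A lift of a subscheme of $\Fl$ is a lift of its inclusion.
\end{definition}

Fix a simple reflection $s$. For a subscheme $S\subseteq\Fl\times\Fl$, put
\[
\widehat S=\{(y,x,y')\mid (y,y')\in S,\ \ y\pos{s}x\pos{s}y'\}.
\]
We also use the letters $y,x,y'$ for the projections to $\Fl$. Put $\Lambda_1=\BA^1$ and $\Lambda_s=\BG_m$.

\begin{lemma}\label{lem:pair}
Let $r\in\{1,s\}$, and let $S$ be a subscheme of $\{y\pos{r}y'\}$. Suppose that one of $y,y'\colon S\to\Fl$ has a lift. Then
\begin{enumerate}
\item the other one has a lift;
\item $\widehat S\cong S\times\Lambda_r$ over $S$, and $x\colon\widehat S\to\Fl$ has a lift.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement is symmetric in $y$ and $y'$, so let $g$ be a lift of $y$. We can arrange that
\[
(y,y')=(g\CI,\ g\dot r\CI).
\]
Indeed, this is automatic for $r=1$, and for $r=s$ we multiply $g$ on the right by $u_s(c_s(g^{-1}y'))\in\CI$. Now $g\dot r$ lifts $y'$, which proves (1).

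The condition on $x$ becomes $\CI\pos{s}g^{-1}x\pos{s}\dot r\CI$. By (b), this says that $g^{-1}x$ is a point of $\CI\dot s\CI/\CI$ different from $\dot r\CI$. By (c), it is therefore equivalent to
\begin{equation}\label{eq:x}
x=g\,u_s(t)\,\dot s\,\CI\qquad\text{with } t\in\Lambda_r.
\end{equation}
This formula defines an isomorphism $S\times\Lambda_r\to\widehat S$, with inverse given by $t=c_s(g^{-1}x)$. It also exhibits the lift $g\,u_s(t)\dot s$ of $x$.
\end{proof}

\subsection{}
We now express Deligne-Lusztig reduction in terms of such pairs. For a reduced pair $(z,s)$ and $r\in\{1,s\}$, put
\begin{align*}
E_r&=\{(y,y')\mid y\pos{r}y',\ \ y\pos{z}\phi y'\},\\
Z&=\{(y,x,y')\mid y\pos{s}x\pos{s}y',\ \ y\pos{z}\phi y'\}.
\end{align*}
By (b), $Z$ is the disjoint union of the closed subset $\widehat E_1$ and the open subset $\widehat E_s$.

\begin{lemma}[{cf.\ \cite[proof of Theorem~1.6]{DL}}]\label{lem:DL}
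The projections give isomorphisms
\[
y'\colon E_r\xrightarrow{\sim}X_{rz}(b),\qquad
y\colon E_r\xrightarrow{\sim}X_{z\s(r)}(b),\qquad
x\colon Z\xrightarrow{\sim}X_{sz\s(s)}(b).
\]
\end{lemma}

\begin{proof}
The conditions defining the three sources can be written as the chains
\[
y'\pos{r}y\pos{z}\phi y',\qquad
y\pos{z}\phi y'\pos{\s(r)}\phi y,\qquad
x\pos{s}y\pos{z}\phi y'\pos{\s(s)}\phi x.
\]
In each chain the lengths add, and the last term is the image of the first under $\phi$. By (a), a point of $\Fl$ is the first term of such a chain exactly when it lies in the stated target. The inner terms are then unique and are given by morphisms on the target. Applying $\phi^{-1}$ recovers $y'$ from $\phi y'$.
\end{proof}

\section{Main Result}\label{sec:4}

\subsection{}\label{sec:4.1}
Let $\CT$ be a reduction tree of $w$. Lemma~\ref{lem:DL} attaches a map to each step of $\CT$.
\begin{itemize}
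\item To a cyclic shift, written as in \eqref{eq:shift}, it attaches the isomorphism $X_{sz}(b)\cong E_s\cong X_{z\s(s)}(b)$ or its inverse.
\item To the step from $sz\s(s)$ to $rz$ or $z\s(r)$, it attaches the projection $\widehat E_r\to E_r$. We view this as a map from a locally closed part of $X_{sz\s(s)}(b)$ to $X_{rz}(b)$ or $X_{z\s(r)}(b)$. Here $r=s$ for type~I and $r=1$ for type~II.
\end{itemize}
Since $Z=\widehat E_1\sqcup\widehat E_s$, these maps carry each point of $X_w(b)$ along exactly one reduction path. We obtain a partition into locally closed subschemes, together with composite maps:
\begin{equation}\label{eq:dec}
X_w(b)=\bigsqcup_{\up}X_\up,\qquad f_\up\colon X_\up\longrightarrow X_{\pend(\up)}(b).
\end{equation}
The maps $f_\up$ are $\BJ_b(F)$-equivariant, because all the projections are.

\begin{theorem}\label{thm:main}
Let $\up$ be any reduction path of $\CT$, and let $Y\subseteq X_{\pend(\up)}(b)$ be a locally closed subscheme that has a lift. Then $f_\up^{-1}(Y)$ has a lift, and there is an isomorphism of perfect schemes over $Y$
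\[
f_\up^{-1}(Y)\cong Y\times\BG_m^{\lI(\up)}\times\BA^{\lII(\up)}.
\]
\end{theorem}

\begin{proof}
We pull $Y$ back one step at a time. Suppose that the subscheme $Y'$ reached so far has a lift. The target of the next map is identified with some $E_r$ by one of the projections $y,y'$. So $Y'$ corresponds to a subscheme $S\subseteq E_r$ on which this projection has a lift, and Lemma~\ref{lem:pair} applies.

For a cyclic shift, the preimage of $Y'$ is $S$, embedded in $\Fl$ by the other projection. Otherwise it is $\widehat S\cong Y'\times\Lambda_r$, embedded in $\Fl$ by $x$. In both cases the lemma provides a lift of the preimage, so we can continue. Each edge of type~I contributes a factor $\Lambda_s=\BG_m$, and each edge of type~II a factor $\Lambda_1=\BA^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Put $e=\pend(\up)$. By assumption (1) and Theorem~\ref{thm:He}, the maps \eqref{eq:dec} of all other paths have empty target. Hence $X_w(b)=X_\up$. The lift in assumption (2) induces a lift on perfections, so Theorem~\ref{thm:main} applies to $Y=X_e(b)$. It gives an isomorphism of perfect schemes
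\begin{equation}\label{eq:iso}
f\colon X_w(b)\xrightarrow{\ \sim\ }P:=X_e(b)\times\BG_m^{\lI(\up)}\times\BA^{\lII(\up)}.
\end{equation}
In mixed characteristic, this is the assertion. In equal characteristic, it shows that the two ordinary schemes are universally homeomorphic through their common perfection. In \S\ref{sec:4.2} we check that a Frobenius twist of $f$ is a morphism between the ordinary schemes themselves.
\end{proof}

\subsection{}\label{sec:4.2}
Let $F$ have equal characteristic, and write $\Fr$ for the absolute $q$-Frobenius. Each space above is the perfection of an ordinary scheme or ind-scheme, where subschemes carry the reduced structure. Call a morphism \emph{ordinary} if it is the perfection of an $\BF_q$-morphism between these models. Call a morphism $h$ \emph{bounded} if $h\circ\Fr^n$ is ordinary for some $n\geqslant0$. Since $\Fr$ commutes with all $\BF_q$-morphisms, boundedness is preserved by composition, by products and by restriction to subschemes.

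We have $\phi=\beta\circ\Fr$, where $\beta$ and $\beta^{-1}$ are ordinary: the map $\beta$ is the action of an element of $\operatorname{Gal}(k/\BF_q)$ on $\Fl$, followed by translation by $b$. So $\phi^{-1}$ is bounded. The map $f$ was built, by finitely many of the operations just listed, from $\phi^{-1}$ and from ordinary morphisms. These are the given lift, $\phi$, projections, the maps in (a) and (c) and their inverses, and the group operations and action of $LG$. Hence $f\circ\Fr^n$ is ordinary for all large $n$.

Choose such an $n$ with $\s^n(e)=e$. Let $\theta$ be the $k$-automorphism of $P$ given by $\phi^n$ on $X_e(b)$ and by $t\mapsto t^{q^n}$ on the other coordinates. Then $\theta\circ\Fr^{-n}$ is ordinary, and therefore so is
\[
\theta\circ f=(\theta\circ\Fr^{-n})\circ(f\circ\Fr^n).
\]
Thus $\theta\circ f$ comes from a $k$-morphism of the ordinary reduced schemes. That morphism is a universal homeomorphism, since its perfection is an isomorphism.

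\section{Geometric Coxeter Type Elements}\label{sec:5}

For completeness, we recall how \cite[Theorem~1.2]{NSY} follows. This deduction is the one in \cite[Section~5]{NSY}, and we claim no simplification of it.

Let $K$ be a set of simple reflections generating a finite group $W_K$, with parahoric subgroup $\CK$. Let $\xi\in\tW$ be $\s$-straight, meaning that $\ell(\xi\s(\xi)\cdots\s^{n-1}(\xi))=n\ell(\xi)$ for all $n\geqslant 1$. Assume that $\xi$ is minimal in $W_K\xi W_{\s(K)}$ and that $\operatorname{Ad}(\xi)\circ\s$ preserves $K$. Let $c$ be a product of elements of $K$, one from each orbit. A minimal length element has \emph{minimal Coxeter type} if cyclic shifts take it to such a product $c\xi$. An element has \emph{geometric Coxeter type} if it has a reduction tree whose leaves are of minimal Coxeter type and lie in pairwise distinct $\s$-conjugacy classes of $G(L)$.

\begin{corollary}
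Let $w$ have geometric Coxeter type, let $X_w(b)\ne\emptyset$, and let $\up$ be the path ending in $[b]$. Then $\BJ_b(F)$ permutes the irreducible components of $X_w(b)$ transitively. As a perfect scheme, each of them is isomorphic to $X'\times\BG_m^{\lI(\up)}\times\BA^{\lII(\up)}$ for a classical Deligne-Lusztig variety $X'$ of Coxeter type.
\end{corollary}

\begin{proof}
The isomorphisms attached to cyclic shifts are equivariant and preserve the existence of lifts. So we may assume that $\pend(\up)=c\xi$. By the proof of \cite[Theorem~4.8]{He14}, we may take $b=\dot\xi$, and then
\[
X_{c\xi}(b)=\coprod_{j\in\BJ_b(F)/(\BJ_b(F)\cap\CK)}jX',
\]
where $X'\subseteq\CK/\CI$ is the classical Deligne-Lusztig variety of $c$. By \cite[(2.5), (2.6) and (4.8)]{Lu}, $X'$ is irreducible and lies in the Schubert cell of the longest element of $W_K$.

Let $s_1\cdots s_n$ be a reduced word for that element. By (a) and (c), the map $(t_i)\mapsto u_{s_1}(t_1)\dot s_1\cdots u_{s_n}(t_n)\dot s_n\CI$ is an isomorphism from $\BA^n$ onto the cell. So the cell has a lift, and hence so do each $jX'$ and their disjoint union. The claims now follow from \eqref{eq:iso} and the equivariance of $f_\up$.
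\end{proof}

\begin{thebibliography}{HNY24}

\bibitem[BS17]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[DL76]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. (2) \textbf{103} (1976), 103--161.

\bibitem[GH10]{GH} U.~G\"ortz and X.~He, \emph{Dimensions of affine Deligne-Lusztig varieties in affine flag varieties}, Doc. Math. \textbf{15} (2010), 1009--1028.

\bibitem[He14]{He14} X.~He, \emph{Geometric and homological properties of affine Deligne-Lusztig varieties}, Ann. of Math. (2) \textbf{179} (2014), 367--404.

\bibitem[He16]{He16} X.~He, \emph{Hecke algebras and $p$-adic groups}, Current Developments in Mathematics 2015, Int. Press, 2016, 73--135.

\bibitem[HN14]{HN} X.~He and S.~Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. \textbf{150} (2014), 1903--1927.

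\bibitem[HNY24]{HNY} X.~He, S.~Nie and Q.~Yu, \emph{Affine Deligne-Lusztig varieties with finite Coxeter parts}, Algebra Number Theory \textbf{18} (2024), 1681--1714.

\bibitem[Lu76]{Lu} G.~Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. \textbf{38} (1976), 101--159.

\bibitem[NSY25]{NSY} S.~Nie, F.~Schremmer and Q.~Yu, \emph{Lifting Deligne-Lusztig reduction and geometric Coxeter type elements}, arXiv:2507.18453.

\bibitem[Ra05]{Ra} M.~Rapoport, \emph{A guide to the reduction modulo $p$ of Shimura varieties}, Ast\'erisque \textbf{298} (2005), 271--318.

\bibitem[SSY23]{SSY} F.~Schremmer, R.~Shimada and Q.~Yu, \emph{Affine Deligne-Lusztig varieties of positive Coxeter type}, arXiv:2312.02630.

\bibitem[Zhu17]{Zhu} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. (2) \textbf{185} (2017), 403--492.

\end{thebibliography}

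\end{document}
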